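\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\irreg}{irreg}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\KL}{KL}

\title{Nearly optimal regular partitions in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C85, 68W25, 68Q17}

\begin{document}

\begin{abstract}
Szemer\'edi's regularity lemma needs a tower-type number of parts in the worst case, but a given graph may have a much smaller regular partition. We determine how hard it is to find one of nearly minimum size. First, if an $n$-vertex graph has an $\epsilon$-regular partition with $k$ parts, then a deterministic algorithm finds a $(1+\alpha)\epsilon$-regular partition with at most $Ck$ parts in time $e^{C\log^2(2k)}n^2$, where $C$ is polynomial in $1/(\alpha\epsilon)$. The algorithm of Fox, Lov\'asz, and Zhao, which returns exactly $k$ parts, takes time doubly exponential in $k$. Second, the exponent $2$ on $\log k$ cannot be lowered, even if $k^{1+c}$ parts are allowed, unless 3-SAT with $m$ clauses can be solved in randomized time $2^{m^{1-\Omega(1)}}$. The algorithm is not specific to regularity. It minimizes any cost of a partition that is an average, over pairs of parts, of a quantity that can be estimated by sampling.
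\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} splits the vertices of any graph into boundedly many parts so that most pairs of parts behave like random bipartite graphs. It is the first step of many arguments in extremal combinatorics and of many algorithms for dense graphs. This paper is about the cost of finding such a partition with nearly as few parts as the given graph allows.

We recall the definitions. For vertex subsets $X,Y$ of a graph $G$, which may overlap, let $e(X,Y)$ count the adjacent pairs in $X\times Y$, and put $d(X,Y)=e(X,Y)/(|X||Y|)$. The pair $(X,Y)$ is \emph{$\epsilon$-regular} if $|d(X',Y')-d(X,Y)|<\epsilon$ whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\ge\epsilon|X|$ and $|Y'|\ge\epsilon|Y|$. A partition is \emph{equitable} if its part sizes differ by at most one. An equitable partition with $k$ parts is \emph{$\epsilon$-regular} if at most $\epsilon k^2$ of its $k^2$ ordered pairs of parts fail to be $\epsilon$-regular. Let $k_\epsilon(G)$ be the least number of parts in such a partition of $G$. The regularity lemma bounds $k_\epsilon(G)$ by a tower of twos of height polynomial in $1/\epsilon$. Gowers \cite{Gow} proved that some graphs need a bound of this type; see also \cite{MS,FL}.

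Alon, Duke, Lefmann, R\"odl, and Yuster \cite{ADLRY} made the lemma algorithmic, and Kohayakawa, R\"odl, and Thoma \cite{KRT} brought the running time on $n$-vertex graphs down to $O_\epsilon(n^2)$. These algorithms promise only the worst-case number of parts, even when $k_\epsilon(G)$ is small. Fischer, Matsliah, and Shapira \cite{FMS} addressed this with a randomized algorithm that finds an $\epsilon$-regular partition with at most $k$ parts whenever there is an $\epsilon/2$-regular one with $k$ parts. Fox, Lov\'asz, and Zhao \cite[Theorem 1.1]{FLZ17} gave a deterministic algorithm that finds a $(1+\alpha)\epsilon$-regular partition with $k$ parts whenever there is an $\epsilon$-regular one. It runs in time
\[
2^{2^{(k/(\alpha\epsilon))^{O(1)}}}n^2,
\]
and uses the weak regularity algorithm in the corrected form given in \cite{FLZ19}.

Both algorithms search exhaustively over ways of forming $k$ parts, and so take time at least exponential in $k$. This is a serious obstacle, because $k$ is typically far larger than $1/\epsilon$. For general partition problems, Shapira and Stagni \cite{SS} reduced the number of \emph{queries} to a polynomial in $k$, but that does not remove the search. Our main result shows that the search can be avoided if the number of parts is allowed to grow by a factor independent of $k$.

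\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given $0<\epsilon,\alpha\le1/2$ and an $n$-vertex graph $G$, outputs an equitable $(1+\alpha)\epsilon$-regular partition of $G$ into at most $(\alpha\epsilon)^{-O(1)}k$ parts, where $k=k_\epsilon(G)$. Its running time is
\[
\exp\bigl((\alpha\epsilon)^{-O(1)}\log^2(2k)\bigr)\,n^2.
\]
\end{theorem}

The algorithm is not told $k$. Once $k\ge2^{1/(\alpha\epsilon)}$, its running time is $\exp((\log k)^{O(1)})n^2$. Thus we obtain an algorithmic regularity lemma whose output is nearly optimal on every graph, and whose cost in this range is quasi-polynomial in the optimal number of parts. Unlike \cite{FLZ17}, we do not return exactly $k$ parts.

One might hope for a polynomial dependence on $k$. Our second result says that $\log^2k$ is the right exponent.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ with the following property. Let $0<\xi<1$ and $C>0$. Suppose that a randomized algorithm, given $\epsilon$, $k$, and an $n$-vertex graph that has an equitable $\epsilon$-regular partition with $k$ parts, outputs with probability at least $2/3$ an equitable $\frac32\epsilon$-regular partition with at most $k^{1+c}$ parts, in time
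\[
\exp\bigl(\epsilon^{-C}(\log k)^{2-\xi}\bigr)\,n^C.
\]
Then 3-SAT with $m$ clauses can be solved in randomized time $2^{O(m^{1-\xi/3})}$. This holds even if the algorithm is only required to work for large $k$ and $\epsilon=\Theta((\log\log k)^{-2})$.
\end{theorem}

\begin{remark}
In any such lower bound $\epsilon$ must tend to zero, since $k_\epsilon(G)$ is bounded for fixed $\epsilon$. The conclusion of Theorem~\ref{thm:hard} is much stronger than the failure of the exponential time hypothesis. In particular, it is out of reach of the recently announced subexponential algorithms for satisfiability (see the account in \cite{LY}), which save only a polylogarithmic factor in the exponent.
\end{remark}

Theorem~\ref{thm:main} follows from a general statement about partitions with many parts. A \emph{local cost of order $q$} is a function $\phi\colon\{0,1\}^{q\times q}\to[0,1]$. For $q$-tuples $x,y$ of vertices, let $G[x,y]$ be the matrix whose $(i,j)$ entry records whether $x_i$ is adjacent to $y_j$. Let $\phi(X,Y)$ be the average of $\phi(G[x,y])$ over $x\in X^q$ and $y\in Y^q$. The cost of a vertex partition $\cP$ is
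\[
\phi(\cP)=\sum_{X,Y\in\cP}\frac{|X||Y|}{n^2}\,\phi(X,Y).
\]

\begin{theorem}\label{thm:local}
There are an absolute constant $C$ and a deterministic algorithm with the following property. Given $0<\delta\le1/2$, a positive integer $k$, a local cost $\phi$ of order $q$, and a graph $G$ on $n\ge(q/\delta)^Ck$ vertices, it outputs an equitable partition $\cQ$ into at most $(q/\delta)^Ck$ parts such that
\[
\phi(\cQ)\le\phi(\cP)+\delta
\]
for every partition $\cP$, equitable or not, into at most $k$ parts. It also outputs a number within $\delta$ of $\phi(\cQ)$. The running time is $\exp((q/\delta)^{O(1)}\log^2(2k))\,n^2$.
\end{theorem}

We record two more special cases. The \emph{irregularity} of a partition is
\[
\irreg(\cP)=\sum_{X,Y\in\cP}\ \max_{U\subseteq X,\,W\subseteq Y}\bigl|e(U,W)-d(X,Y)|U||W|\bigr|,
\]
and its \emph{mean square density} is $\sum_{X,Y\in\cP}|X||Y|d(X,Y)^2/n^2$. Maximizing the latter amounts to fitting a block model to $G$ by least squares.

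\begin{corollary}\label{cor:other}
Given $0<\delta\le1/2$, $k$, and $G$, one can find deterministically, in time $\exp(\delta^{-O(1)}\log^2(2k))\,n^2$, an equitable partition into at most $\delta^{-O(1)}k$ parts whose irregularity exceeds the minimum over partitions into at most $k$ parts by at most $\delta n^2$. In the same time and with the same bound on the number of parts, one can find an equitable partition whose mean square density falls short of the maximum over such partitions by at most $\delta$.
\end{corollary}

Quasi-polynomial approximation schemes are known for dense constraint satisfaction problems over an alphabet of size $k$; see \cite{BHHS,AIM}, and \cite{BCCFM} for large arity. They do not give Theorem~\ref{thm:local}. The cost $\phi(\cP)$ only involves tuples that lie inside a single part, and these form a $k^{1-q}$ fraction of all $q$-tuples. One would need an additive error polynomially small in $k$, which makes the running time exponential again.

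Our approach is to choose the parts one at a time and let them overlap. In Section~\ref{sec:nets}, we construct a list of $k^{O(\log k)}$ distributions such that every vertex set of density about $1/k$ is indistinguishable from one of them. In Section~\ref{sec:local}, we guess the average effect of all parts of an optimal partition on a single part. This guess is the only global one, and it has only $k^{O(\log k)}$ possible values. It makes the cost linear, so that a greedy procedure can select $O(k)$ distributions that cover the vertices evenly at low cost. We then round them to a partition. Section~\ref{sec:regular} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:other}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

Several ingredients come from elsewhere. Linearizing a quadratic objective by enumerating payoff vectors goes back to Lipton, Markakis, and Mehta \cite{LMM}. Approximating a dense distribution by multiplicative updates is familiar from \cite{TTV,BHK}. Expanders were used to obtain quadratic-time regularity algorithms in \cite{KRT,FLZ19}. The lower bound combines blocks of square-root size, as in \cite{AIM,BPR}, with one step of Gowers' method \cite{Gow} for forcing a regular partition to refine a given one.

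All implied constants are absolute unless stated otherwise. Running times count arithmetic operations. Irrational numbers occur only in the potential function of Section~\ref{sec:greedy} and its derivative, and it suffices to evaluate these to within $\delta$.

\section{Small nets of dense distributions}\label{sec:nets}

Averages over a finite set are uniform unless another distribution is named. We write $\langle f,h\rangle=\EE fh$ and $\|f\|_1=\EE|f|$. A \emph{$\kappa$-cell} on a finite set $X$ is a function $f\colon X\to[0,\kappa]$ with $\EE f=1$, and a \emph{cell} is a $\kappa$-cell for some $\kappa$. We identify $f$ with the probability distribution that gives mass $f(x)/|X|$ to $x$. A nonempty set $U\subseteq X$ defines the cell $f_U=(|X|/|U|)1_U$. For a real matrix $A$ indexed by $X\times Y$, put
\[
A(f,y)=\EE_xA(x,y)f(x),\qquad A(f,g)=\EE_{x,y}A(x,y)f(x)g(y).
\]

The aim of this section is the following theorem. Its point is that the length of the list does not depend on $|X|$ or $|Y|$.

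\begin{theorem}\label{thm:net}
Let $0<\delta\le1/2$ and $2\le\kappa\le\kappa'$. There is a number
\[
L=\exp\bigl(O(\delta^{-2}\log^2(\kappa'/\delta))\bigr),
\]
depending only on $\kappa'$ and $\delta$, with the following property. Given $A\colon X\times Y\to[0,1]$ and $\theta\colon X\to[-1,1]$, we can compute in time $L(|X|+|Y|)^2$ a list of at most $L$ $\kappa$-cells on $X$ such that, for every $\kappa$-cell $f$ on $X$, some $f'$ in the list satisfies
\[
|\langle f-f',\theta\rangle|\le\delta
\qquad\text{and}\qquad
|A(f-f',g)|\le\delta\quad\text{for all $\kappa'$-cells $g$ on $Y$.}
\]
\end{theorem}

A \emph{$\lambda$-expander} on $X$ is a regular multigraph, with loops allowed, whose transition matrix $P$ is positive semidefinite and satisfies $\|P-J\|\le\lambda$. Here $J$ is the averaging operator and the norm is the operator norm on $L^2(X)$. For every $X$ and $0<\lambda\le1/2$, a $\lambda$-expander of degree $\lambda^{-O(1)}$ can be built in time $\lambda^{-O(1)}|X|^2$. For instance, take a Gabber--Galil expander \cite{GG} on between $|X|$ and $2|X|$ vertices, identify pairs of vertices, add loops, and take a power. We need two standard estimates for walks; compare \cite{AFWZ}.

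\begin{lemma}\label{lem:walk}
Let $(x_1,\dots,x_m)$ be a uniformly random walk in a $\lambda$-expander on $X$.
\begin{enumerate}
\item If $h\colon X\to[0,B]$ has mean $a>0$, then $a^m\le\EE\prod_ih(x_i)\le(a+\lambda B)^m$.
\item If $h_1,\dots,h_m\colon X\to[0,B]$, then $\bigl|\EE\prod_ih_i(x_i)-\prod_i\EE h_i\bigr|\le m\lambda B^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be multiplication by $h$, let $Q=H^{1/2}PH^{1/2}$, and let $v=\sqrt h$. The expectation in (1) equals $\langle v,Q^{m-1}v\rangle$. We have $\langle v,v\rangle=a$ and $\|Q\|\le a+\lambda B$, which gives the upper bound. Also, $Q$ is positive semidefinite and $\langle v,Qv\rangle=\langle h,Ph\rangle\ge a^2$. Jensen's inequality applied to the spectral decomposition of $Q$ gives the lower bound. For (2), write the expectation as $\langle1,H_1PH_2\cdots PH_m1\rangle$ and replace the factors $P$ by $J$ one at a time.
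\end{proof}

The first step is to replace the $\kappa'$-cells on $Y$ by a few individual columns. A random set of columns would do, and expander walks let us find one deterministically.

\begin{lemma}\label{lem:columns}
Let $0<\delta\le1/2$, $\kappa\ge2$, and $A\colon X\times Y\to[-1,1]$. In time $\exp(O(\delta^{-2}\log^2(\kappa/\delta)))(|X|+|Y|)^2$ we can find $R\subseteq Y$ with $|R|\le(\kappa/\delta)^{O(1)}$ such that
\[
\max_{y\in R}A(f,y)\ge A(f,g)-3\delta
\]
for all $\kappa$-cells $f$ on $X$ and $g$ on $Y$.
\end{lemma}

\begin{proof}
Let $m=\lceil C_0\delta^{-2}\ln(\kappa/\delta)\rceil$ for a large absolute constant $C_0$, and put
\[
r=\lceil(6\kappa/\delta)\ln(4\kappa^m)\rceil,\qquad \beta=2e^{-\delta^2m/4},\qquad\lambda=\frac{\delta^2}{12\kappa}.
\]
We choose $C_0$ so that $(r+2)\beta\le1/2$.

Here is the algorithm. List all walks $w=(x_1,\dots,x_m)$ in a $\lambda$-expander on $X$. There are $(\kappa/\delta)^{O(m)}|X|$ of them. For each walk, compute $A(w,y):=\frac1m\sum_iA(x_i,y)$ for every $y$, and let $B_w$ consist of the $\lceil\delta|Y|/(6\kappa)\rceil$ elements $y$ for which this is largest. Then repeat $r$ times: add to $R$ an element that lies in as many as possible of the sets $B_w$ not yet met by $R$. Each step meets at least a $\delta/(6\kappa)$ fraction of the remaining sets. Hence in the end $R$ misses $B_w$ for at most a $\kappa^{-m}/4$ fraction of the walks. The running time is as stated.

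Now fix $f$ and $g$. Draw a walk $w$ with probability proportional to $\prod_if(x_i)$. By Lemma~\ref{lem:walk}(1), this product has mean at least $1$, so every walk is at most $\kappa^m$ times as likely as under the uniform distribution. Therefore $R$ misses $B_w$ with probability at most $1/4$.

Fix $y\in Y$ and $t=\pm\delta$, and put $h(x)=f(x)e^{t(A(x,y)-A(f,y))}$. Then $h\le3\kappa$, and $\EE h\le e^{\delta^2/2}$ by Hoeffding's lemma. Lemma~\ref{lem:walk}(1) gives
\[
\EE e^{tm(A(w,y)-A(f,y))}\le\bigl(e^{\delta^2/2}+\delta^2/4\bigr)^m\le e^{3\delta^2m/4}.
\]
Call $y$ \emph{accurate} if $|A(w,y)-A(f,y)|\le\delta$. By Markov's inequality, each $y$ is accurate with probability at least $1-\beta$.

Let $Y_0=\{y:A(f,y)\ge A(f,g)-\delta\}$. The values $A(f,y)$ lie in $[-1,1]$ and have mean $A(f,g)$ under $g$. So $g$ gives $Y_0$ mass at least $\delta/3$, and $|Y_0|\ge\delta|Y|/(3\kappa)$. With probability at least $1-2\beta$, at least half of $Y_0$ is accurate. In that case at least $|B_w|$ elements $y$ satisfy $A(w,y)\ge A(f,g)-2\delta$, and so all elements of $B_w$ do.

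Since $1/4+2\beta+r\beta<1$, there is a walk for which this happens, $R$ meets $B_w$, and every element of $R$ is accurate. Any $y\in R\cap B_w$ then has $A(f,y)\ge A(f,g)-3\delta$.
\end{proof}

The second step handles a small family of tests.

\begin{lemma}\label{lem:list}
Let $0<\delta\le1/2$ and $\kappa\ge2$, and let $\cF$ be a family of functions $X\to[-1,1]$. Put $L_0=(2|\cF|+1)^{4\delta^{-2}\ln\kappa}$. In time $O(L_0|X|^2)$ we can compute a list of at most $L_0$ $\kappa$-cells such that, for every $\kappa$-cell $f$, some $f'$ in the list satisfies $|\langle f-f',h\rangle|\le\delta$ for all $h\in\cF$.
\end{lemma}

\begin{proof}
Given a strictly positive $\kappa$-cell $g$ and $h\in\pm\cF$, define the \emph{update} of $g$ by $h$ as follows. Put
\[
\tilde g=\frac{(1+\delta h/2)\,g}{1+\delta\langle g,h\rangle/2},\qquad g^+=\min(\kappa,c\tilde g),
\]
where $c\ge1$ is chosen so that $\EE g^+=1$. The number $c$ can be found by sorting the values of $\tilde g$. Our list consists of all cells that can be reached from the constant cell $1$ by at most $4\delta^{-2}\ln\kappa$ updates.

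Fix $f$, and write $\KL(f\|g)=\EE f\ln(f/g)$. This is nonnegative, and $\KL(f\|1)\le\ln\kappa$. It suffices to show that if $\langle f-g,h\rangle>\delta$, then the update by $h$ lowers $\KL(f\|g)$ by more than $\delta^2/4$. Since $z-z^2\le\ln(1+z)\le z$ for $|z|\le1/2$, we have
\[
\EE f\ln(\tilde g/g)\ge\frac\delta2\langle f-g,h\rangle-\frac{\delta^2}4>\frac{\delta^2}4.
\]
Next, $\ln(g^+/\tilde g)=\ln c-s$, where $s\ge0$ vanishes except at points with $g^+=\kappa\ge f$. Hence
\[
\EE f\ln(g^+/\tilde g)\ge\ln c-\EE g^+s=\KL(g^+\|\tilde g)\ge0.
\]
Adding the two inequalities completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Apply Lemma~\ref{lem:columns}, with parameters $\kappa'$ and $\delta/12$, to the matrix $A'((x,s),y)=sA(x,y)$, whose rows are indexed by $X\times\{\pm1\}$. Let $R$ be the resulting set. Two $\kappa$-cells $f,f'$ on $X$ define a $\kappa'$-cell $F$ on $X\times\{\pm1\}$ by $F(x,1)=f(x)$ and $F(x,-1)=f'(x)$, and $A'(F,y)=A(f-f',y)/2$. Using this for both orders of $f$ and $f'$, we obtain
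\[
|A(f-f',g)|\le\max_{y\in R}|A(f-f',y)|+\delta/2
\]
for every $\kappa'$-cell $g$. Now apply Lemma~\ref{lem:list} with error $\delta/2$ to the family consisting of $\theta$ and the columns $A(\cdot,y)$ with $y\in R$.
\end{proof}

\section{Minimizing a local cost}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. It is enough to do so with errors $O(q\delta)$ in place of $\delta$, since we may then rescale $\delta$. Replacing $\phi(B)$ by $(\phi(B)+\phi(B^{\mathsf T}))/2$ does not change the cost of any partition, so we assume that $\phi$ is invariant under transposition.

Let $V$ be the vertex set. For nonnegative functions $f,g$ on $V$, define
\begin{equation}\label{eq:phi}
\phi(f,g)=\EE_{x,y\in V^q}\ \phi(G[x,y])\prod_{i=1}^qf(x_i)\prod_{j=1}^qg(y_j).
\end{equation}
Thus $\phi(f,g)=\phi(g,f)$ and $\phi(X,Y)=\phi(f_X,f_Y)$. This quantity is increasing in $f$ and $g$. If $f,g$ are cells, and $0\le f^\circ\le f$ and $0\le g^\circ\le g$ have means at least $1-a$ and $1-b$, then
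\begin{equation}\label{eq:trim}
\phi(f,g)\le\phi(f^\circ,g^\circ)+q(a+b).
\end{equation}

We fix the parameters
\[
\kappa=k/\delta,\qquad\kappa'=2^{q^2}\kappa^q,\qquad K=\bigl\lceil\delta^{-2}\max(\kappa,\ln L)\bigr\rceil,
\]
where $L$ is the number given by Theorem~\ref{thm:net} for $\kappa'$ and $\delta$. Then $\ln L\le(q/\delta)^{O(1)}\log^2(2k)$, and hence $K\le(q/\delta)^{O(1)}k$. The output will have exactly $K$ parts. By taking the constant in the theorem large enough, we may assume that
\begin{equation}\label{eq:nlarge}
n\ge q^2K/\delta^2.
\end{equation}

\subsection{Short walks and lists of cells}

Evaluating \eqref{eq:phi} directly takes time $n^{2q}$. To avoid this, let $\cW$ be the multiset of walks with $q$ vertices in a $\lambda$-expander on $V$, where
\[
\lambda=\frac{\delta}{q\,2^{q^2}(2K)^{2q}}.
\]
Then $|\cW|\le\exp((q/\delta)^{O(1)}\log(2k))\,n$. Let $\tilde\phi(f,g)$ be defined as in \eqref{eq:phi}, but with $x$ and $y$ ranging over $\cW$.

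Fix $y\in V^q$. The matrix $G[x,y]$ is determined by the row in $\{0,1\}^q$ that each $x_i$ contributes. Summing Lemma~\ref{lem:walk}(2) over the $2^{q^2}$ possible matrices, we find that for every $f\colon V\to[0,2K]$,
\begin{equation}\label{eq:replace}
\Bigl|\EE_{x\in\cW}\,\phi(G[x,y])\prod_if(x_i)-\EE_{x\in V^q}\,\phi(G[x,y])\prod_if(x_i)\Bigr|\le\delta(2K)^{-q}.
\end{equation}
Applying this on each side in turn gives
\begin{equation}\label{eq:tilde}
|\tilde\phi(f,g)-\phi(f,g)|\le2\delta\qquad\text{for all }f,g\colon V\to[0,2K].
\end{equation}

Let $f$ be a $\kappa$-cell on $V$. By Lemma~\ref{lem:walk}, the function $x\mapsto\prod_if(x_i)$ on $\cW$ has mean in $[1,1+\delta]$. Dividing by this mean gives a $\kappa^q$-cell on $\cW$, which we denote by $\hat f$. Let $\Phi$ be the symmetric matrix on $\cW\times\cW$ with entries $\Phi(x,y)=\phi(G[x,y])$. By \eqref{eq:tilde}, for all $\kappa$-cells $f,g$,
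\begin{equation}\label{eq:Phi}
\Phi(\hat f,\hat g)=\phi(f,g)+O(\delta).
\end{equation}

The map $f\mapsto\hat f$ is not linear, but Theorem~\ref{thm:net} still gives a short list of representatives.

\begin{lemma}\label{lem:cells}
Given $\theta\colon V\to[-1,1]$, we can compute in time $\exp((q/\delta)^{O(1)}\log^2(2k))\,n^2$ a list $\cL_\theta$ of at most $L$ $\kappa$-cells on $V$ with the following property. For every $\kappa$-cell $f$ there is $f'\in\cL_\theta$ such that $|\langle f-f',\theta\rangle|\le\delta$ and
\[
|\Phi(\hat f,\sigma)-\Phi(\hat f',\sigma)|=O(q\delta)\qquad\text{for all $\kappa^q$-cells $\sigma$ on $\cW$.}
\]
\end{lemma}

We say that such an $f'$ \emph{represents} $f$.

\begin{proof}
Let $Y=\cW\times[q]\times\{0,1\}^{q\times q}$. For $v\in V$ and $(y,i,B)\in Y$, let $A(v,(y,i,B))$ be the value of $\phi$ on the matrix obtained from $B$ by overwriting row $i$ with the adjacencies between $v$ and $y_1,\dots,y_q$. Apply Theorem~\ref{thm:net} to $A$ and $\theta$, with parameters $\kappa,\kappa',\delta$. Given $f$, let $f'$ be the cell that it provides.

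Fix $\sigma$. Let $E(f)$ be the expectation of $\phi(G[x,y])$ when $y$ is drawn from $\sigma$ and $x_1,\dots,x_q$ are drawn independently from $f$. By \eqref{eq:replace}, $\Phi(\hat f,\sigma)=E(f)+O(\delta)$, and likewise for $f'$.

Define a distribution $\omega$ on $Y$ as follows. Draw $y$ from $\sigma$ and $i$ uniformly. Then draw $x_j$ from $f$ for $j<i$ and from $f'$ for $j\ge i$, all independently, and set $B=G[x,y]$. This $\omega$ is a $\kappa'$-cell on $Y$. Changing the distributions of the $x_j$ one at a time gives
\[
E(f)-E(f')=q\,A(f-f',\omega),
\]
which is at most $q\delta$ in absolute value.
\end{proof}

\subsection{Choosing the cells greedily}\label{sec:greedy}

We now construct a fractional version of the desired partition. Let $\phi^*$ be the least cost of a partition of $V$ into at most $k$ parts.

\begin{lemma}\label{lem:greedy}
In time $\exp((q/\delta)^{O(1)}\log^2(2k))\,n^2$ we can find $\kappa$-cells $f_1,\dots,f_K$ on $V$ whose average $\bar f$ satisfies
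\[
\frac1{K^2}\sum_{s,t=1}^K\phi(f_s,f_t)+q\|\bar f-1\|_1\le\phi^*+O(q\delta).
\]
\end{lemma}

\begin{proof}
Here is the algorithm. Compute the list $\cL_0$ given by Lemma~\ref{lem:cells} for $\theta=0$. Apply Theorem~\ref{thm:net} to the matrix $\Phi$ to obtain a list $\cR$ of at most $L$ $\kappa^q$-cells on $\cW$, such that for every $\kappa^q$-cell $\rho^*$ on $\cW$ some $\rho\in\cR$ satisfies
\begin{equation}\label{eq:guess}
|\Phi(\sigma,\rho^*-\rho)|\le\delta\qquad\text{for all $\kappa^q$-cells $\sigma$ on $\cW$.}
\end{equation}

For each $\rho\in\cR$, do the following. Put $u(f)=\Phi(\hat f,\rho)$ and $H(z)=\sqrt{z^2+(\kappa/\delta)^2}$. Given the cells $f_1,\dots,f_t$ chosen so far, let
\[
z_t=\sum_{s\le t}(f_s-1),\qquad b_t(g)=\sum_{s\le t}\bigl(\Phi(\hat g,\hat f_s)-u(g)\bigr)\quad(g\in\cL_0),
\]
and define the potential
\[
\Psi_t=\sum_{s\le t}u(f_s)+\frac1\delta\ln\sum_{g\in\cL_0}e^{\delta b_t(g)}+q\,\EE_{v\in V}H(z_t(v)).
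\]
The first term is the cost predicted by $\rho$, the second bounds the amount by which this prediction can be too low, and the third measures how unevenly $V$ is covered. For $t=0,\dots,K-1$, put $\theta_t=H'(z_t)$, which takes values in $[-1,1]$, and let $f_{t+1}$ be a member of $\cL_{\theta_t}$ that minimizes $\Psi_{t+1}$. Finally, among all $\rho\in\cR$, output the sequence with the smallest $\Psi_K$.

There are at most $LK$ steps in all. Each uses Lemma~\ref{lem:cells} once and evaluates $\Phi$ on $O(L^2)$ pairs of cells, so the running time is as stated. Correctness follows from two claims.

\medskip
\noindent\emph{Claim 1. For every $\rho$, the left-hand side in the lemma is at most $\Psi_K/K+O(q\delta)$.}

For each $s$, let $g_s\in\cL_0$ represent $f_s$. Then $u(g_s)=u(f_s)+O(q\delta)$, and so
\[
\frac1K\sum_t\Phi(\hat f_s,\hat f_t)\le\frac1K\sum_t\Phi(\hat g_s,\hat f_t)+O(q\delta)\le u(f_s)+\frac1K\max_{g\in\cL_0}b_K(g)+O(q\delta).
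\]
The maximum is at most the second term of $\Psi_K$. Also, $K\|\bar f-1\|_1=\|z_K\|_1\le\EE H(z_K)$. Averaging over $s$ and using \eqref{eq:Phi} proves the claim.

\medskip
\noindent\emph{Claim 2. For some $\rho$, we have $\Psi_K/K\le\phi^*+O(q\delta)$.}

Take a partition of cost $\phi^*$ into at most $k$ parts, and discard the parts with fewer than $\delta n/k$ vertices. This discards at most $\delta n$ vertices. The remaining parts $X_i$ define $\kappa$-cells $e_i=f_{X_i}$. Put $p_i=|X_i|/\sum_j|X_j|$ and $\rho^*=\sum_ip_i\hat e_i$. Then $\rho^*$ is a $\kappa^q$-cell on $\cW$, and
\begin{equation}\label{eq:bench}
\Bigl\|\sum_ip_ie_i-1\Bigr\|_1\le2\delta,\qquad\Phi(\rho^*,\rho^*)\le\phi^*+O(\delta),
\end{equation}
where the second inequality uses \eqref{eq:Phi}. Consider the run with $\rho$ satisfying \eqref{eq:guess} for this $\rho^*$.

By the choice of $K$, we have $\Psi_0\le\delta^{-1}\ln L+q\kappa/\delta=O(q\delta K)$. It therefore suffices to show that $\Psi_{t+1}-\Psi_t\le\phi^*+O(q\delta)$ for every $t$.

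Let $(w_g)_{g\in\cL_0}$ be the probability vector proportional to $e^{\delta b_t(g)}$. For a $\kappa$-cell $f$, define
\[
\Lambda(f)=u(f)+\sum_{g\in\cL_0}w_g\bigl(\Phi(\hat g,\hat f)-u(g)\bigr)+q\langle f-1,\theta_t\rangle.
\]
Choosing $f_{t+1}=f$ would increase the potential by at most $\Lambda(f)+O(q\delta)$. For the second term of $\Psi_t$, this follows from $e^z\le1+z+z^2$ for $|z|\le1$. For the third, it follows from Taylor's theorem, because $H''\le\delta/\kappa$ and $\EE(f-1)^2\le\kappa$.

Now average $\Lambda$ over the cells $e_i$. By \eqref{eq:guess} and \eqref{eq:bench},
\[
\sum_ip_i\Lambda(e_i)=\Phi(\rho^*,\rho)+\sum_gw_g\,\Phi(\hat g,\rho^*-\rho)+q\Bigl\langle\sum_ip_ie_i-1,\theta_t\Bigr\rangle\le\phi^*+O(q\delta).
\]
Hence some $e_i$ has $\Lambda(e_i)\le\phi^*+O(q\delta)$. A cell $f'\in\cL_{\theta_t}$ representing $e_i$ has $\Lambda(f')\le\Lambda(e_i)+O(q\delta)$, and the algorithm does at least as well as choosing $f'$. This proves the claim and the lemma.
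\end{proof}

\subsection{Rounding to an equitable partition}

\begin{lemma}\label{lem:round}
Given cells $f_1,\dots,f_K$ on $V$ with average $\bar f$, we can find in time $(qK)^{O(1)}|\cW|^2$ an equitable partition $\cQ$ into $K$ parts with
\[
\phi(\cQ)\le\frac1{K^2}\sum_{s,t}\phi(f_s,f_t)+q\|\bar f-1\|_1+O(q\delta).
\]
\end{lemma}

\begin{proof}
We first make the cover exactly even. Put $b=\|\bar f-1\|_1$, $f_s^\circ=f_s/\max(1,\bar f)$, and $m_s=1-\EE f_s^\circ$. The average of the $m_s$ is $\EE(\bar f-1)_+=\EE(1-\bar f)_+=b/2$. Let
\[
g_s=f_s^\circ+\frac{2m_s}{b}(1-\bar f)_+,
\]
or $g_s=f_s$ if $b=0$. Each $g_s$ is a cell, and $\sum_sg_s=K$ at every vertex. By \eqref{eq:trim} and monotonicity,
\begin{equation}\label{eq:even}
\frac1{K^2}\sum_{s,t}\phi(g_s,g_t)\le\frac1{K^2}\sum_{s,t}\phi(f_s,f_t)+qb.
\end{equation}

Place each vertex $v$ independently in one of the sets $V_1,\dots,V_K$, choosing $V_s$ with probability $g_s(v)/K$. Put $h_s=K1_{V_s}$ and $a_s=K|V_s|/n$, and consider
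\[
\Xi=\frac1{K^2}\sum_{s,t}\tilde\phi(h_s,h_t)+\frac{2q}{\delta K}\sum_s(a_s-1)^2.
\]
Since $\EE(a_s-1)^2\le K/n\le\delta^2$, the second term has expectation $O(q\delta)$.

For the first term, expand $\phi(h_s,h_t)$ as in \eqref{eq:phi}. Given the $2q$-tuple $(x,y)$, let $I$ be the set of positions that repeat an earlier vertex. Tuples with $I=\emptyset$ contribute at most $\phi(g_s,g_t)$ to the expectation. For tuples with a given nonempty $I$, bound the factors at positions in $I$ by $K$. The other factors are independent, and each position in $I$ has at most $2q$ possible vertices, so these tuples contribute at most $(2qK/n)^{|I|}$. By \eqref{eq:nlarge},
\[
\EE\,\phi(h_s,h_t)\le\phi(g_s,g_t)+(1+2qK/n)^{2q}-1\le\phi(g_s,g_t)+O(\delta).
\]
Together with \eqref{eq:tilde}, this shows that $\EE\,\Xi$ is at most the right-hand side of \eqref{eq:even} plus $O(q\delta)$.

The variable $\Xi$ is a sum of $O(K^2|\cW|^2)$ terms, each depending on the placement of at most $2q$ vertices. Place the vertices one at a time so that the conditional expectation of $\Xi$ never increases. Placing a vertex only requires the terms that involve it, so this takes time $(qK)^{O(1)}|\cW|^2$. We obtain a partition with $\Xi\le\EE\,\Xi$.

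Finally, move vertices out of the sets that are too large and into those that are too small. This gives an equitable partition $\cQ=\{V_1',\dots,V_K'\}$ in which each $V_s'$ contains or is contained in $V_s$. The function $\min(f_{V'_s},h_s)$ has mean
\[
\frac{\min(|V_s|,|V_s'|)}{\max(|V_s'|,n/K)}\ge1-|a_s-1|-\frac{2K}n.
\]
By \eqref{eq:trim}, monotonicity, \eqref{eq:tilde}, and the inequality $|a-1|\le\delta+(a-1)^2/\delta$, we get
\[
\frac1{K^2}\sum_{s,t}\phi(V_s',V_t')\le\frac1{K^2}\sum_{s,t}\phi(h_s,h_t)+\frac{2q}K\sum_s|a_s-1|+O(q\delta)\le\Xi+O(q\delta).
\]
The left-hand side differs from $\phi(\cQ)$ by $O(K/n)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Lemma~\ref{lem:round} to the cells given by Lemma~\ref{lem:greedy}. The resulting partition has $\phi(\cQ)\le\phi^*+O(q\delta)$. Its parts define $2K$-cells, so by \eqref{eq:tilde} we can estimate $\phi(\cQ)$ to within $2\delta$ by evaluating $\tilde\phi$ on the $K^2$ pairs of parts.
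\end{proof}

\section{Finding a regular partition}\label{sec:regular}

In this section we express regularity as a local cost and deduce Theorem~\ref{thm:main}. We need a sampling estimate. The use of symmetrization and contraction for this purpose follows Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{lem:sample}
Let $A\colon X\times Y\to[-1,1]$ and $0<\eta\le1$. Let $\mu,\nu$ be probability distributions on $X,Y$, and let $\mu_q$ be the empirical distribution of $q$ independent samples from $\mu$. For $g\colon Y\to[0,1/\eta]$ and $\tau\in[-1,1]$, put
\[
F_{g,\tau}(x)=\bigl(\EE_{y\sim\nu}A(x,y)g(y)-\tau\bigr)_+.
\]
Then
\[
\EE\sup_{g,\tau}\bigl|\EE_{\mu_q}F_{g,\tau}-\EE_\mu F_{g,\tau}\bigr|\le\frac8{\eta\sqrt q}.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_q$ be the samples, and let $s_1,\dots,s_q$ be independent uniform signs. By symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT}, applied to the $1$-Lipschitz function $z\mapsto z_+$, the left-hand side is at most
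\[
4\,\EE\sup_{g,\tau}\Bigl|\frac1q\sum_is_i\bigl(\EE_{y\sim\nu}A(x_i,y)g(y)-\tau\bigr)\Bigr|
\le\frac4\eta\,\EE\,\EE_{y\sim\nu}\Bigl|\frac1q\sum_is_iA(x_i,y)\Bigr|+4\,\EE\Bigl|\frac1q\sum_is_i\Bigr|.
\]
By the Cauchy--Schwarz inequality, each of the last two expectations is at most $q^{-1/2}$.
\end{proof}

Now let $A\colon X\times Y\to[0,1]$. Let $D^+(\mu,\nu)$ and $D^-(\mu,\nu)$ be the maximum and minimum of the mean of $A$ under $\mu'\times\nu'$, over all probability distributions $\mu'\le\mu/\eta$ and $\nu'\le\nu/\eta$. Let $d$ be the mean of $A$ under $\mu\times\nu$, and put
\[
\dev_\eta(\mu,\nu)=\max\bigl(D^+(\mu,\nu)-d,\ d-D^-(\mu,\nu)\bigr).
\]
By linear programming duality,
\[
D^+(\mu,\nu)=\max_{\nu'\le\nu/\eta}\ \min_{\tau\in[0,1]}\Bigl(\tau+\frac1\eta\,\EE_{x\sim\mu}\bigl(\EE_{y\sim\nu'}A(x,y)-\tau\bigr)_+\Bigr).
\]
By Lemma~\ref{lem:sample}, replacing $\mu$ by $\mu_q$ changes $D^+$ by at most $8\eta^{-2}q^{-1/2}$ in expectation. We may then condition on $\mu_q$ and replace $\nu$ by an independent empirical distribution $\nu_q$ in the same way. The same argument applies to $D^-$, using $1-A$, and $d$ changes by at most $2q^{-1/2}$ in expectation. Hence
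\begin{equation}\label{eq:dev}
\EE\bigl|\dev_\eta(\mu_q,\nu_q)-\dev_\eta(\mu,\nu)\bigr|\le34\,\eta^{-2}q^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\gamma=\alpha\epsilon$ and $\eta=\epsilon+\gamma$. Choose $q=\gamma^{-O(1)}$ so that the right-hand side of \eqref{eq:dev} is at most $\gamma^2/40$. For $B\in\{0,1\}^{q\times q}$, compute $\dev_\eta$ for the matrix $B$ with the uniform distributions on its rows and columns. Set $\phi(B)=1$ if this exceeds $\epsilon+\gamma/2$, and $\phi(B)=0$ otherwise. The table of $\phi$ can be computed in time $2^{O(q^2)}$ by enumerating extreme points.

Let $X,Y$ be vertex sets, and let $\mu,\nu$ be uniform on them. If $(X,Y)$ is not $\eta$-regular, then $\dev_\eta(\mu,\nu)\ge\eta$. Suppose instead that $(X,Y)$ is $\epsilon$-regular and $|X|,|Y|\ge1/\gamma$. Then $r=\lceil\epsilon|X|\rceil\le\eta|X|$. So every $\mu'\le\mu/\eta$ has all atoms at most $1/r$, and is a mixture of uniform distributions on $r$-element subsets of $X$. The analogous statement holds for $\nu$, and therefore $\dev_\eta(\mu,\nu)\le\epsilon$. By \eqref{eq:dev} and Markov's inequality,
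\begin{equation}\label{eq:cost}
\phi(X,Y)\ge1-\gamma/20\quad\text{in the first case,}\qquad\phi(X,Y)\le\gamma/20\quad\text{in the second.}
\end{equation}

Here is the algorithm. Let $\delta=\gamma/20$, and let $C$ be the constant in Theorem~\ref{thm:local}. For $j=1,2,4,\dots$, do the following. If $n<(100/\gamma)(q/\delta)^Cj$, output the partition into singletons, which is $\eta$-regular. Otherwise run the algorithm of Theorem~\ref{thm:local} with $j$ in place of $k$. If its estimate of $\phi(\cQ)$ is at most $\epsilon+\gamma/5$, output $\cQ$. If not, go on to the next $j$.

Whenever Theorem~\ref{thm:local} is used, every equitable partition into $r\le(q/\delta)^Cj$ parts has $n/r\ge100/\gamma$. Its parts therefore have at least $1/\gamma$ vertices, and each weight $|X||Y|/n^2$ is within a factor $1\pm\gamma/20$ of $1/r^2$.

Suppose that $\cQ$ is output, and that a fraction $p$ of its pairs are not $\eta$-regular. By \eqref{eq:cost},
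\[
p\,(1-\gamma/20)^2\le\phi(\cQ)\le\epsilon+\gamma/4,
\]
so $p\le\eta$ and $\cQ$ is $\eta$-regular.

It remains to show that the algorithm stops in time. Suppose that $j\ge k=k_\epsilon(G)$ and that singletons are not output. By \eqref{eq:cost}, an $\epsilon$-regular partition with $k$ parts has cost at most $\epsilon+\gamma/10$. So the estimate of $\phi(\cQ)$ is at most $\epsilon+\gamma/10+2\delta=\epsilon+\gamma/5$. Thus the algorithm stops with $j<2k$, and the bounds on the number of parts and the running time follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
The partition into singletons is optimal for both quantities, so we may assume that $n$ is large enough for Theorem~\ref{thm:local} to apply. For mean square density, take $q=2$ and $\phi(B)=1-B_{11}B_{22}$, so that $\phi(X,Y)=1-d(X,Y)^2$.

For irregularity, let $\mu,\nu$ be uniform on $X,Y$, and let $d=d(X,Y)$. The term of the pair $(X,Y)$ in $\irreg(\cP)$, divided by $|X||Y|$, equals
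\[
\max_{\pm}\ \max_{g\colon Y\to[0,1]}\ \EE_{x\sim\mu}\bigl(\pm\EE_{y\sim\nu}(G(x,y)-d)g(y)\bigr)_+,
\]
where $G(x,y)$ is the adjacency matrix. Let $\phi(B)$ be the same quantity for the matrix $B$ and its own density. The expression is symmetric between rows and columns and is $1$-Lipschitz in $d$. Applying Lemma~\ref{lem:sample} on each side with $\eta=1$ gives $\phi(\cP)=\irreg(\cP)/n^2+O(q^{-1/2})$ for every $\cP$. Take $q$ to be a large multiple of $\delta^{-2}$ and apply Theorem~\ref{thm:local} with error $\delta/2$.
\end{proof}

\section{A lower bound on the running time}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We reduce from vertex cover, using the following consequence of the PCP theorem with quasi-linear size.

\begin{theorem}[\cite{BS,Din,PY}]\label{thm:pcp}
There are constants $\Delta$ and $0<\beta\le1/3$, and a polynomial-time algorithm that maps a 3-CNF formula with $m$ clauses to a graph $\Gamma$ with maximum degree at most $\Delta$ and with $N$ vertices, where $m\le N\le m(\log 2m)^{O(1)}$, such that the following holds. If the formula is satisfiable, then $\Gamma$ has a vertex cover of size at most $2N/3$. Otherwise every vertex cover has size at least $(2/3+\beta)N$.
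\end{theorem}

Indeed, \cite{BS,Din} give a 3-CNF formula of quasi-linear size with a constant gap, and \cite{PY} bounds the number of occurrences of each variable at linear cost. One then takes a triangle for each clause and joins contradictory literals.

We prove Theorem~\ref{thm:hard} with $c=\beta/4$. Below, $N\to\infty$ and implied constants may depend on $\Delta$ and $\beta$. The idea is to attach a bit to each vertex of $\Gamma$, in such a way that a pair of parts is regular only if it determines a bit at one end of a certain edge. A partition with few parts can determine only few bits.

\subsection{The construction}

Let $M$ be a power of two with $C_1\sqrt N\le M<2C_1\sqrt N$, where $C_1$ is a large constant, and put $\ell=N/M$. Assign each vertex of $\Gamma$ independently to a uniformly random block among $B_1,\dots,B_M$. Call an edge of $\Gamma$ \emph{kept} if it joins two different blocks and no other edge joins the same two blocks. A given edge fails to be kept with probability at most $(2\Delta+1)/M+\Delta N/M^2$. By Markov's inequality and the Chernoff bound, if $C_1$ is large, then the following hold with probability at least $0.8$.
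\begin{enumerate}
\item[(a)] All but at most $\beta N/4$ edges of $\Gamma$ are kept.
\item[(b)] Every block has at most $R:=\lceil2\ell\rceil$ vertices.
\item[(c)] If the formula is satisfiable, then a fixed minimum vertex cover has at most $F:=\lceil(2/3+\beta/4)\ell\rceil$ vertices in every block.
\end{enumerate}
We abandon the attempt if (b) fails. Otherwise we identify each block with a subset of $[R]$.

Choose a power of two $T=\Theta(\log M)$ and words $w_1,\dots,w_M\in\{0,1\}^T$ at pairwise Hamming distance at least $T/4$. The greedy algorithm finds these in time $M^{O(1)}$. Set
\[
\epsilon=T^{-2},\qquad\eta=\tfrac32\epsilon,\qquad k=2M\cdot2^F,\qquad n=k^{12}.
\]
Then $\log k=\Theta(\sqrt N)$ and $\epsilon=\Theta((\log\log k)^{-2})$.

The vertex set $V$ of the graph $G$ is the disjoint union of the following sets:
\begin{itemize}
\item $W_1,\dots,W_{2T}$, each of size $n/(8T)$, with union $W$;
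\item $U_1,\dots,U_T$, each of size $n/(4T)$, with union $U$;
\item $A_1,\dots,A_M$, each of size $n/(2M)$, with union $A$.
\end{itemize}
Each $x\in A_a$ carries a string $z(x)\in\{\pm1\}^R$, and all strings occur equally often in $A_a$. For $v\in B_a$, write $z_v(x)$ for the corresponding coordinate.

Join $U_j$ completely to $W_1\cup\dots\cup W_{j+1}$, and join $A$ completely to $W_1$. Join $A_a$ completely to $U_j$ whenever $w_a(j)=1$. For each kept edge $uv$ with $u\in B_a$ and $v\in B_b$, join each $x\in A_a$ to each $y\in A_b$ independently with probability
\begin{equation}\label{eq:prob}
\tfrac12+0.9\,\epsilon\bigl(z_u(x)+z_v(y)\bigr).
\end{equation}
There are no other edges.

By Hoeffding's inequality and a union bound, with probability $1-o(1)$ we have $|e(S,S')-\EE e(S,S')|\le4n^{3/2}$ for all $S,S'\subseteq V$. This implies the following.
\begin{enumerate}
\item[(d)] If $|S|,|S'|\ge\epsilon n/(2k^2)$, then $d(S,S')$ is within $\epsilon/100$ of its expectation.
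\end{enumerate}
We assume (a)--(d) in the next three lemmas.

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then $G$ has an equitable partition into $k$ parts in which every pair is $\epsilon$-regular.
\end{lemma}

\begin{proof}
For each $a$, choose $F$ coordinates that include all vertices of the cover from (c) lying in $B_a$. Split $A_a$ into $2^F$ parts according to the values of these coordinates. These parts have size $n/k$. Since $8T$ divides $k$, we can split each $W_i$ and $U_j$ into parts of the same size.

Every pair of parts is complete or empty, except for pairs $X\subseteq A_a$, $Y\subseteq A_b$ where a kept edge $uv$ joins $B_a$ to $B_b$. In that case one of the two bits in \eqref{eq:prob} is constant on its part, and the other is either constant or exactly balanced. So all probabilities in \eqref{eq:prob} are within $0.9\epsilon$ of their average over $X\times Y$. By (d), the pair is $\epsilon$-regular.
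\end{proof}

\subsection{Recovering a vertex cover}

Let $\cQ$ be any equitable $\eta$-regular partition of $G$ into $K\le k^{1+c}$ parts. Its parts have size between $n/(2K)$ and $2n/K$, so
\begin{equation}\label{eq:irrweight}
\sum_{(X,Y)\text{ not $\eta$-regular}}|X||Y|\le4\eta n^2.
\end{equation}
The \emph{class} of a vertex is the set among $W,U_1,\dots,U_T,A_1,\dots,A_M$ that contains it. The \emph{core} $X^\circ$ of a part $X$ is its largest intersection with a class, with ties broken arbitrarily. We first show that $\cQ$ nearly refines the classes.

\begin{lemma}\label{lem:pure}
All but $o(n)$ vertices lie in the core of their part.
\end{lemma}

\begin{proof}
Let $x$ be a uniformly random vertex, and let $x'$ be uniformly random in the part containing $x$. We claim that for any choice of subsets $S_Y\subseteq Y$, one for each $Y\in\cQ$,
\begin{equation}\label{eq:rigid}
\EE\sum_{Y\in\cQ}\bigl|e(\{x\},S_Y)-e(\{x'\},S_Y)\bigr|\le10\eta n.
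\end{equation}
Indeed, let $(X,Y)$ be $\eta$-regular. If $|S_Y|\ge\eta|Y|$, then all but at most $2\eta|X|$ vertices of $X$ have $(d(X,Y)\pm\eta)|S_Y|$ neighbors in $S_Y$. Whatever the size of $S_Y$, the number of neighbors thus differs from $d(X,Y)|S_Y|$ by at most $3\eta|Y|$ on average over $X$. So the regular pairs contribute at most $6\eta n$ to \eqref{eq:rigid}. The others contribute at most $4\eta n$ by \eqref{eq:irrweight}.

We also use the following observation. Suppose the vertices are colored, and $x,x'$ have different colors with probability at most $p$. Then at most $pn$ vertices lack the most common color of their part, because $1-\max_i\pi_i\le1-\sum_i\pi_i^2$ for every probability vector $\pi$.

First color the vertices by the sets $W,U_1,\dots,U_T,A$. Vertices of different colors have degrees into $W$ that differ by at least $n/(8T)$. Taking $S_Y=Y\cap W$ in \eqref{eq:rigid} shows that $x,x'$ have different colors with probability at most $80\eta T=o(1)$.

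Next, let $S_Y=Y\cap U_j$ if the most common color in $Y$ is some $U_j$, and let $S_Y=\emptyset$ otherwise. By the observation, these sets cover all but $o(n)$ vertices of $U$. Each vertex of $A$ is adjacent to all or none of each $S_Y$. If $x\in A_a$ and $x'\in A_b$ with $a\ne b$, then their neighborhoods differ on at least $n/16$ vertices of $U$, so the sum in \eqref{eq:rigid} is at least $n/20$. This event therefore has probability at most $200\eta$.

Hence $x,x'$ lie in different classes with probability $o(1)$. The lemma follows from the observation.
\end{proof}

\begin{lemma}\label{lem:sound}
Given $\cQ$, we can sample in time $n^{O(1)}$ a vertex cover of $\Gamma$ whose expected size is at most $(2/3+3\beta/4+o(1))N$.
\end{lemma}

\begin{proof}
Call a vertex \emph{good} if it lies in the core of its part $X$ and $|X^\circ|\ge|X|/2$. If $|X^\circ|<|X|/2$, then $|X^\circ|\le|X\setminus X^\circ|$. So Lemma~\ref{lem:pure} implies that all but $o(n)$ vertices are good.

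Suppose that $X^\circ\subseteq A_a$ and $|X^\circ|\ge|X|/2$. Say that $X$ \emph{fixes} $v\in B_a$ if one of the two values of $z_v$ is taken by fewer than $\eta|X|$ vertices of $X^\circ$. We make two observations about such parts.

First, $X$ fixes few vertices. Let $x$ be uniform on $X^\circ$. Since $|X^\circ|\ge n/(4K)$, the string $z(x)$ takes each value with probability at most $2K\cdot2^{-R}$. Its entropy is therefore at least $R-\log_2(2K)$. A fixed coordinate takes one of its values with probability less than $2\eta$, so it has entropy $o(1)$. By subadditivity of entropy, the number of vertices fixed by $X$ is at most
\begin{equation}\label{eq:fixed}
(1+o(1))\log_2(2K)\le(1+c)\Bigl(\frac23+\frac\beta4+o(1)\Bigr)\ell\le\Bigl(\frac23+\frac\beta2+o(1)\Bigr)\ell.
\end{equation}

Second, let $uv$ be a kept edge with $u\in B_a$ and $v\in B_b$. Let $X,Y$ be parts as above with cores in $A_a,A_b$. If $X$ does not fix $u$ and $Y$ does not fix $v$, then $(X,Y)$ is not $\eta$-regular. To see this, let $X_\pm\subseteq X^\circ$ and $Y_\pm\subseteq Y^\circ$ be the sets on which $z_u=\pm1$ and $z_v=\pm1$, respectively. Each contains at least an $\eta$ fraction of its part. By \eqref{eq:prob} and (d),
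\[
d(X_+,Y_+)-d(X_-,Y_-)\ge3.6\,\epsilon-\epsilon/50>2\eta.
\]

Now choose $x_a\in A_a$ uniformly and independently for each $a$. If $x_a$ is good, let $C_a\subseteq B_a$ be the set of vertices fixed by its part. Otherwise let $C_a=B_a$. The expected number of $x_a$ that are not good is $o(M)$. By (b) and \eqref{eq:fixed}, the expected size of $\bigcup_aC_a$ is at most $(2/3+\beta/2+o(1))N$.

If a kept edge between $B_a$ and $B_b$ is not covered by this set, then the parts containing $x_a$ and $x_b$ do not form an $\eta$-regular pair. Different kept edges join different pairs of blocks. By \eqref{eq:irrweight}, the expected number of uncovered kept edges is at most
\[
\frac{4\eta n^2}{(n/2M)^2}=16\eta M^2=o(N).
\]
By (a), at most $\beta N/4$ edges are not kept. Adding one endpoint of each uncovered edge gives the required cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
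Given a formula, construct $\Gamma$ and $G$. Run the assumed algorithm on $(\epsilon,k,G)$, stopping it if it exceeds its time bound. If it returns a partition, apply the sampling procedure of Lemma~\ref{lem:sound}. Accept if this produces a vertex cover of $\Gamma$ of size less than $(2/3+\beta)N$.

An unsatisfiable formula is never accepted. For a satisfiable formula, (a)--(d) hold with probability at least $0.7$. In that case Lemma~\ref{lem:complete} shows that $G$ is a valid input, so with probability at least $2/3$ the algorithm returns a partition to which Lemma~\ref{lem:sound} applies. By Markov's inequality, we then accept with probability bounded away from zero. A constant number of repetitions gives success probability $2/3$.

Finally, $\epsilon^{-1}=O(\log^2N)$ and $\log n=12\log k=O(\sqrt N)$. The total running time is
\[
\exp\bigl((\log N)^{O(C)}N^{1-\xi/2}+O((C+1)\sqrt N)\bigr),
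\]
which is $2^{O(m^{1-\xi/3})}$ because $N\le m(\log2m)^{O(1)}$.
\end{proof}

\end{document}
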